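\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Adaptive TAP theory for structured variables:\\
Error bounds from hidden Markov chains to quantum ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error bounds for the adaptive TAP method when each variable of a
probabilistic model is an object of arbitrary dimension, such as a whole
Markov chain. For every coupling matrix with norm below a fixed threshold,
the errors of the marginals, the correlations and the free energy are
controlled by a quantity which the method itself computes. The constants
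depend neither on the number of variables nor on their dimension. This allows
us to reach zero temperature in the transverse field Ising model with
concrete couplings and a strong field. For orthogonally invariant couplings,
and for deterministic Paley couplings, the ground state energy per spin is
obtained with errors $O(N^{-1/2}\ln N)$ and $O(N^{-1/2})$.
\end{abstract}
\maketitle

Many probabilistic models are built from hidden variables which have an
internal structure. In a factorial hidden Markov model \cite{GJ} each variable
is a time series. In the path integral of a quantum spin system it is a
trajectory in imaginary time. The dependencies inside such a variable are
strong, while those between two variables are typically weak. It is then
natural to use a mean field theory whose elementary units are entire
trajectories, and to ask whether its error stays under control as they
become long.

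The mean field theory of Thouless, Anderson and Palmer (TAP) \cite{TAP} contains
an Onsager term which depends on the ensemble of the couplings \cite{PP}. Opper
and Winther \cite{OW} showed how to compute this term from the given couplings.
Their adaptive TAP equations, for scalar variables, rest on a Gaussian
hypothesis for the cavity fields and were checked by replica calculations and
simulations. They are the fixed point equations of expectation propagation,
which also accommodates vector variables \cite{Minka,EC}. Corrections are known
as formal cumulant expansions \cite{OPW}. Error bounds exist in the limit of
many data, with constants that grow with the dimension \cite{DB}.

For scalar spins and $N\to\infty$, various authors have proved the predictions
for orthogonally invariant ensembles. The free energy \cite{FW} and the
equations for the magnetizations \cite{FLS} are established at high temperature.
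Fan, Misiakiewicz, Wang and Wen \cite{FMWW} obtain the Ising free energy for
$\|J\|<1/2$, also for a class of delocalized deterministic matrices, and a
formula for all temperatures is given in \cite{OAI}. For quantum spins,
frequency dependent Onsager terms are familiar from heuristic treatments
\cite{BM,MH,SS,BC}. The rigorous results on the free energy and on the absence
of glass order \cite{LRRS,AB,MW1,MW2} concern independent random couplings.

This letter gives error bounds for a single, arbitrary coupling matrix and
for variables of any dimension. The approximation is the standard block form
of adaptive TAP. What is new is its control, with constants that do not depend
on the size of the blocks. A scalar theory cannot replace this: applied to the
time slices of a quantum spin, it would face couplings which diverge in the
continuum limit. The price is a weak coupling condition between the blocks,
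with a small absolute constant that we have not optimized. For scalar spins
in the above ensembles, Refs.~\cite{FMWW,OAI} cover a wider range of
temperatures.

Our models have the form
\begin{equation}\label{model}
P(S)=\frac1Z\prod_{i=1}^N\rho_i(S_i)\,
\exp\Big[\tfrac12S^TJS+\theta^TS\Big],\qquad S_i\in\mathbb R^{d_i},
\end{equation}
with positive measures $\rho_i$ and arbitrary $d_i$ and $\theta$. We write $X_{ij}$
for the blocks of a matrix $X$ and $\diag X$ for its block diagonal part. The
operator norm is $\|X\|$, and $\|X\|_2^2=\Tr X^TX$, $\|X\|_4^4=\Tr(X^TX)^2$. The
letters $C$ and $c$ denote positive absolute constants.

Let $\rho_i^\phi\propto\rho_i(S)e^{\phi\cdot S}$ be the law of block $i$ in a field
$\phi$, and let $\psi_i(\phi)$ be its mean. We assume that for all $i$ and $\phi$
this law exists and satisfies
\begin{equation}\label{H}
\Var(v\cdot S)\le|v|^2,\qquad
\Var\big((S-\psi_i)^TA(S-\psi_i)\big)\le\|A\|_2^2
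\end{equation}
for all vectors $v$ and matrices $A$. For the couplings we assume
\begin{equation}\label{weak}
0\prec J\preceq b,\qquad b\le b_0,
\end{equation}
where $b_0$ is a sufficiently small absolute constant. The normalization in
(\ref{H}) can be adjusted by a linear change of variables in each block.
Diagonal blocks $J_{ii}$ are allowed, so $J$ can be made positive by moving a
quadratic term from $\rho_i$ to $J$. For spins of fixed length this leaves
$\rho_i$ unchanged up to a factor. Condition (\ref{H}) holds in any dimension if
$|S_i|\le1/2$, which after rescaling covers Ising, Potts and vector spins. By the
Poincar\'e inequality it holds if $-\nabla^2\ln\rho_i\succeq2$. We will show
below that it also holds for binary Markov chains of any length, uniformly in
the continuum limit.

The Onsager terms form a symmetric block diagonal matrix $V$, which we call
\emph{admissible} if $0\prec V\preceq2b$. With $K=J-V$, the approximate marginals
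$P_i$ and their means $m_i$ are defined by
\begin{equation}\label{tap1}
P_i(S)=\frac{\rho_i(S)}{Z_i}\,e^{a_i\cdot S+\frac12S^TV_iS},\qquad
a=\theta+Km,\qquad m_i=P_i(S).
\end{equation}
Here $P_i(u)$ denotes the average of a function $u$. Let $D$ be the block
diagonal matrix of the covariances of the $P_i$. The renormalized couplings
$R$ and the susceptibility $\chi$ are
\begin{equation}\label{Rchi}
R=K(1-DK)^{-1},\qquad\chi=(1-DK)^{-1}D=D+DRD,
\end{equation}
and $V$ is adapted to the couplings by demanding
\begin{equation}\label{tap2}
\diag R=0 .
\end{equation}
For invertible $D$ this says that $\chi=(V+D^{-1}-J)^{-1}$ has diagonal blocks
$D_i$. For $d_i=1$ we thus have the equations of Ref.~\cite{OW}. The error will
be measured by
\begin{equation}\label{eps}
\eps=\NN(R),\qquad
\NN(X)^2=\sum_{i\ne j}\|X_{ij}\|_4^4+\sum_i\|X_{ii}\|_2^2 .
\end{equation}
The second sum vanishes at a solution of (\ref{tap2}). Keeping it lets us
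treat approximate solutions as well.

Our first main result is the following. \emph{Assume (\ref{H}) and (\ref{weak}).
For every admissible $V$, Eq.~(\ref{tap1}) has a unique solution $m$. The
iteration $V\mapsto V+\diag R$ converges geometrically to the unique admissible
solution of (\ref{tap2}). For every admissible $V$, and all functions $u_i(S_i)$
which have variance at most one under each $\rho_i^\phi$,}
\begin{equation}\label{main1}
\sum_i\big(\langle u_i\rangle-P_i(u_i)\big)^2+\|\Cov(S)-\chi\|_2^2\le C\eps^2 ,
\end{equation}
\emph{where $\langle\cdot\rangle$ and $\Cov(S)$ refer to the exact law
(\ref{model}).} Linear $u_i$ give a bound on the means. Bounded $u_i$ give a bound
on the total variation distances between the exact and the approximate
marginals.

The derivation makes no assumption on the cavity fields. We use Stein's
method \cite{Stein} to construct a random version of $D$, and with it a random
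version $T$ of $R$. Equation (\ref{tap2}) is then the self-consistency condition
of the coherent potential approximation \cite{Soven} for $T$, whose error we
control.

We need norms in which the block dimension never appears. For a tensor with
three (four) indices, let $\|\cdot\|$ be the largest operator norm of the three
matrices obtained by grouping the indices as $1|2$ (as $2|2$). Acting with a
matrix $A$ on one index multiplies this norm by at most $\|A\|$. There are two
further rules. The \emph{contraction rule} states that contracting one index of two
three-index tensors $\kappa,\kappa'$ gives a tensor of norm at most
$\|\kappa\|\|\kappa'\|$. Indeed, one grouping is a matrix product. The other two
have the form $\sum_\gamma\kappa_\gamma\otimes\kappa'_\gamma$, with norm at most
$\|\sum\kappa_\gamma\kappa_\gamma^T\|^{1/2}
\|\sum\kappa_\gamma'^T\kappa'_\gamma\|^{1/2}$. Secondly, if $A$ and $B$ act on two
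indices of a three-index tensor, the Euclidean norm of the result obeys
\begin{equation}\label{rule}
|(A\otimes B)\kappa|\le\|\kappa\|\,
\min\big(\|A\|_4\|B\|_4,\ \|A\|_2\|B\|\big).
\end{equation}
To see this, write the square of the left side as $\Tr[(A^TA\otimes B^TB)\Pi]$,
where $\Pi=\kappa\kappa^T\succeq0$ has both partial traces $\preceq\|\kappa\|^2$.
The Cauchy--Schwarz inequality gives the first bound, and
$B^TB\preceq\|B\|^2$ gives the second.

Let $W_i(\phi)=\ln\int\rho_i(S)e^{\phi\cdot S}dS$, so that $\psi_i=\nabla W_i$. The
derivatives of $W_i$ are cumulants, and (\ref{H}) gives $\|\nabla^2W_i\|\le1$,
$\|\nabla^3W_i\|\le1$ and $\|\nabla^4W_i\|\le3$. The first bound makes all
$\rho_i^\phi$ uniformly sub-Gaussian. Hence the higher derivatives are bounded
too, which we use only to justify differentiations.

As in Ref.~\cite{BB}, we pass to a field which is Gaussian with mean $\theta+JS$
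and covariance $J$ when $S$ is given. This field $\phi$ has the density
\[
\text{const}\times\exp\Big[-\tfrac12(\phi-\theta)^TJ^{-1}(\phi-\theta)
+\sum_iW_i(\phi_i)\Big],
\]
and given $\phi$ the $S_i$ are independent with laws $\rho_i^{\phi_i}$. We write $\E$
for the average over $\phi$. A density $e^{-U}$ with $\nabla^2U\succeq1/\alpha$
satisfies $\Var F\le\alpha\E|\nabla F|^2$ \cite{BL}. This inequality and an
integration by parts give
\begin{equation}\label{poin}
\Var F\le2b\,\E|\nabla F|^2,\qquad
\E[\xi F]=J\,\E\nabla F,\qquad\xi=\phi-\theta-J\psi .
\end{equation}
The same construction with $(V_i,a_i)$ in place of $(J,\theta)$ represents $P_i$ by
a law $p_i$ for $\phi_i$, with Poincar\'e constant $4b$. In particular
$D_i=p_i(\nabla^2W_i)+\Cov_{p_i}(\psi_i)\preceq2$. Since $\|K\|\le2b$, we have
$\|R\|\le4b$ and $0\preceq\chi\preceq4$.

We first solve the TAP equations. For fixed $V$, the map in (\ref{tap1}) which
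updates $m$ has Jacobian $DK$. It is a contraction, so $m(V)$ is unique and
smooth. Put $\tilde S=S-m$ and $\tilde\psi=\psi-m$. For symmetric $A$ we have
\[
\Var_{P_i}(\tilde S_i^TA\tilde S_i)\le C\|A\|_2^2 .
\]
Indeed, given $\phi_i$ the variance is at most $2\|A\|_2^2+8|A\tilde\psi_i|^2$, and
the mean $\Tr A\nabla^2W_i+\tilde\psi_i^TA\tilde\psi_i$ has a gradient of length at
most $\|A\|_2+2|A\tilde\psi_i|$. The Poincar\'e inequality for $p_i$ controls both
contributions.

A variation $\dot V$ changes $\ln P_i$ by
$\tilde S_i\cdot(K\dot m)_i+\frac12\tilde S_i^T\dot V_i\tilde S_i$ plus a constant.
By the Cauchy--Schwarz inequality,
$|\dot m|+\|\dot D\|_2\le C(b|\dot m|+\|\dot V\|_2)$, and so
$\|\dot D\|_2+\|\dot\chi\|_2\le C\|\dot V\|_2$. Since $R=K+K\chi K$, the iteration
reads
\begin{equation}\label{iter}
V\mapsto\diag(J+K\chi K).
\end{equation}
Its derivative has norm at most $Cb<1$ with respect to $\|\cdot\|_2$. It maps the
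convex set of admissible matrices into the compact subset
$\lambda_{\min}(J)\preceq V\preceq b+16b^2$. This proves existence, uniqueness and
convergence.

We now fix an admissible $V$ and consider one block, whose index we drop.
Let $\zeta=\phi-a-V\psi$ and $\LL=V\!:\!\nabla^2-\zeta\cdot\nabla$, where the colon
denotes contraction of two indices. The operator $\LL$ generates a diffusion
which is reversible for $p$. Its flow is uniformly contracting, because
$\|V\nabla^2W\|\le2b$. If $f$ has bounded derivatives of all orders, those of
$e^{t\LL}f$ therefore decay exponentially, and
$\Phi=\int_0^\infty(e^{t\LL}f-p(f))\,dt$ has bounded derivatives. The gradient
$g=\nabla\Phi$ solves
\begin{equation}\label{poisson}
f-p(f)=g\cdot\zeta-V\!:\!\nabla g .
\end{equation}
For vector or matrix valued $f$ we apply this to each component.
Differentiating $n$ times, in the manner of Helffer and Sj\"ostrand \cite{HS},
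gives
\begin{equation}\label{hs}
(n-\LL)\nabla^n\Phi=\nabla^nf+\sum_{k=1}^n\nabla^{k+1}W\cdot V\cdot\nabla^{n-k+1}\Phi .
\end{equation}
The $k$th term stands for $\binom nk$ contractions over a single index, which
differ in the placement of the derivative indices. The operator
$(n-\LL)^{-1}=\int_0^\infty e^{-nt}e^{t\LL}dt$ is $1/n$ times an average. The terms
with $k=1$ have norm at most $2nb\sup\|\nabla^n\Phi\|$ and can be absorbed on the
left. Thus (\ref{hs}) and the contraction rule bound the derivatives of $\Phi$
one after another, uniformly in $\phi$.

Call a matrix function $f$ \emph{regular} if
$\|f\|+\|\nabla f\|+\|\nabla^2f\|\le C$. Transposes and products of regular
functions are regular. We need (\ref{hs}) in three cases:
\begin{itemize}
\item[(i)] If $f$ is scalar with $|\nabla f|\le1$ and $\|\nabla^2f\|_2\le1$, then
$n=1,2$ give $|g|+\|\nabla g\|_2\le C$.
\item[(ii)] If $f=\psi$, then $g$ is a matrix $\tau_{\alpha\mu}=\partial_\mu\Phi_\alpha$.
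Here $n=1,2,3$ show that $\|\tau\|\le2$ and that $\tau$ is regular.
\item[(iii)] If $f$ is a regular matrix function, then $n=1,2$ give
$\|g\|+\|\nabla g\|\le C$.
\end{itemize}
The function $\hat\tau=(1+\tau V)\nabla^2W$ is also regular. Multiplying
(\ref{poisson}) by a function $F$ and integrating by parts gives
$\Cov_p(f,F)=p(g\cdot V\nabla F)$. For $f=\psi$ we take $F=\phi$, where
$\Cov_p(\psi,\phi)=DV$, and then $F=\psi$. This yields
\begin{equation}\label{meanD}
p(\tau)=p(\hat\tau)=D .
\end{equation}

The next step is an exact identity for the full model. Collect the matrices
$\tau_i(\phi_i)$ into a block diagonal matrix $\tau$, and define
\[
T=K(1-\tau K)^{-1},\qquad U=(1-K\tau)^{-1}=1+T\tau,\qquad Q=UJ=V+T(1+\tau V).
\]
We have $\|T\|\le4b$, $\partial T=T(\partial\tau)T$ and $\partial U=T(\partial\tau)U$.
Equation (\ref{tap1}) says that $\zeta=\xi+K\tilde\psi$. Equation (\ref{poisson}) says
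that $\tilde\psi=\tau\zeta-n$, where $n_k=\nabla\tau_k\!:\!V_k$. Solving for $\zeta$
gives $\zeta=U\xi-Tn$. For a function $f_i(\phi_i)$ with solution $g_i$ of
(\ref{poisson}) we therefore have
\[
f_i-p_i(f_i)=g_i\cdot(U\xi)_i-g_i\cdot(Tn)_i-V_i\!:\!\nabla g_i .
\]
Multiply by a smooth function $F(\phi)$ and remove $\xi$ with (\ref{poin}). The
derivative of $g_i$ produces $\nabla g_i\!:\!Q_{ii}$. The derivative of $U$ produces
$g_i\cdot\sum_kT_{ik}(\nabla\tau_k\!:\!Q_{kk})$. The parts of these two terms which
come from $V$ in $Q=V+T(1+\tau V)$ cancel the last two terms above. What
remains is
\begin{equation}\label{cavity}
\E\big[(f_i-p_i(f_i))F\big]=\E\big[g_i\cdot(Q\nabla F)_i\big]+\E[r_iF],
\end{equation}
where
\[
r_i=\nabla g_i\!:\!Y_i+g_i\cdot(Ty)_i,\qquad
Y_k=T_{kk}(1+\tau_kV_k),\qquad y_k=\nabla\tau_k\!:\!Y_k .
\]
The cancellation is essential, since $n_k$ can grow with $d_k$, whereas
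$|y_k|\le C\|T_{kk}\|_2$. In each of the cases (i)--(iii), the Euclidean norms of the
remainders satisfy
\begin{equation}\label{rem}
\E\sum_i|r_i|^2\le C\,\E\sum_k\|T_{kk}\|_2^2\le C\Delta^2,
\qquad\Delta^2\equiv\E\,\NN(T)^2 .
\end{equation}

We use (\ref{cavity}) to decouple $T$ from functions of single blocks. Let $f$
and $f'$ be block diagonal, with regular blocks $f_i(\phi_i)$ and $f'_i(\phi_i)$. We
claim that
\begin{equation}\label{dec}
\big\|\E[(f-p(f))\,Tf']\big\|_2\le C\Delta .
\end{equation}
Apply (\ref{cavity}) to the entry $(f_i)_{\alpha\alpha'}$, with $F$ an entry in row
$(i,\alpha')$ of $Tf'$, and sum over $\alpha'$. The remainders contribute
$\E[rTf']$, with $r$ block diagonal, and this is bounded by (\ref{rem}). The main
term is $\E[BTf'+B']$, where
\[
B_{i\alpha,k\gamma'}=\sum_{\alpha'\mu\gamma\nu}(g_i)_{\alpha\alpha'\mu}\,
T_{i\alpha',k\gamma}\,Q_{i\mu,k\nu}\,\partial_\nu(\tau_k)_{\gamma\gamma'}
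\]
and $B'$ is the same expression with $f'_k$ in place of $\tau_k$. By (\ref{rule}),
$\|B_{ik}\|_2\le C\|T_{ik}\|_4\|Q_{ik}\|_4\le C\|T_{ik}\|_4^2$ for $k\ne i$, and
$\|B_{ii}\|_2\le C\|T_{ii}\|_2$. Hence $\|B\|_2\le C\NN(T)$, and likewise for $B'$.
This proves (\ref{dec}). The same argument proves it with $T^T$ in place of $T$.

We can now show that $\Delta\le C\eps$. The resolvent identity
$T-R=R(\tau-D)T$, together with (\ref{meanD}) and (\ref{dec}), gives
\begin{equation}\label{ET}
\NN(\E T-R)\le\|\E T-R\|_2\le Cb\Delta .
\end{equation}
We used that $\NN(X)\le\|X\|_2$ whenever $\|X\|\le1$. It remains to control the
fluctuation $X=T-\E T$. For its diagonal blocks, (\ref{poin}) and (\ref{rule}) give
\[
\sum_i\E\|X_{ii}\|_2^2\le Cb\,\E\sum_{ik}\|T_{ik}\|_4^2\|T_{ki}\|_4^2\le Cb\Delta^2 .
\]

For the other blocks we need a simple matrix Poincar\'e inequality (compare
\cite{HT}). Let $x$ be a matrix function with mean zero. Put
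$\Omega=\sum_e\partial_ex\,\partial_ex^T$ and $\Omega'=\sum_e\partial_ex^T\partial_ex$,
where $e$ runs over all coordinates of $\phi$. Applied to $x^Tv$, Eq.~(\ref{poin})
gives $\E xx^T\preceq2b\,\E\Omega$. Applied to the entries of $xx^T$, it bounds their
total variance by $8b\,\E\Tr\Omega'x^Tx$. Thus
\[
\E\|x\|_4^4\le4b^2\E\|\Omega\|_2^2+8b\big(\E\|\Omega'\|_2^2\;\E\|x\|_4^4\big)^{1/2},
\]
which implies $\E\|x\|_4^4\le64b^2\,\E(\|\Omega\|_2^2+\|\Omega'\|_2^2)$.

For $x=X_{ij}$, the matrix $\Omega$ is the $i$th diagonal block of $TA^{(j)}T^T$.
Here $A^{(j)}$ is block diagonal, with blocks
$A^{(j)}_k=\sum_\nu\partial_\nu\tau_k\,T_{kj}T_{kj}^T\,\partial_\nu\tau_k^T$. The
contraction rule gives $\|A^{(j)}_k\|_2\le C\|T_{kj}\|_4^2$. The sum of
$\|\Omega\|_2^2$ over $i$ is therefore at most $Cb^4\sum_k\|T_{kj}\|_4^4$. The same
holds for $\Omega'$ with rows and columns exchanged. Altogether
$\E\NN(X)^2\le Cb\Delta^2$. Writing $T=R+(\E T-R)+X$, we obtain
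$\Delta^2\le27\eps^2+Cb\Delta^2$. For small $b_0$ this gives
\begin{equation}\label{boot}
\Delta\le6\eps .
\end{equation}

The bound (\ref{main1}) follows. For an observable $u_i$ put
$f_i(\phi_i)=\rho_i^{\phi_i}(u_i)$. The first two derivatives of $f_i$ are the
covariances of $u_i$ with $S_i$ and with $(S_i-\psi_i)(S_i-\psi_i)^T$, so (\ref{H})
puts us in case (i). Taking $F=1$ in (\ref{cavity}) gives
$\langle u_i\rangle-P_i(u_i)=\E r_i$, and (\ref{rem}) bounds the first term of
(\ref{main1}).

For the correlations, $\Cov(S)=\E\nabla^2W+\Cov(\psi)$. Equation (\ref{cavity}) with
$f_i=\psi_i$ and $F=\psi-\E\psi$ gives $\Cov(\psi)=\E[\tau Q\nabla^2W]+\Cov(r,\psi)$.
The last term has $\|\cdot\|_2\le C\Delta$, because $\|\Cov(\psi)\|\le2b$. Since
$(1+\tau Q)\nabla^2W=\hat\tau+\tau T\hat\tau$, we find
\begin{align*}
\Cov(S)-\chi={}&\E[\hat\tau-D]+\E[(\tau-D)T\hat\tau]+D\,\E[T(\hat\tau-D)]\\
&+D(\E T-R)D+\Cov(r,\psi).
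\end{align*}
The first term is bounded by (\ref{cavity}) with $F=1$, the next two by
(\ref{dec}) and its transposed version, and the fourth by (\ref{ET}). With
(\ref{boot}) this completes the proof of (\ref{main1}).

We turn to the free energy. Its adaptive TAP approximation is given by
\begin{equation}\label{ZTAP}
\ln Z_{\TAP}=\sum_i\ln Z_i-\tfrac12m^TKm-\tfrac12\ln\det(1-DK),
\end{equation}
which for $d_i=1$ is the expression of Ref.~\cite{OW}. Our second main result is
that \emph{under (\ref{H}) and (\ref{weak}), for every admissible $V$,}
\begin{equation}\label{main2}
|\ln Z-\ln Z_{\TAP}|\le C\,\|R\|_2\,\eps .
\end{equation}
To prove it, we insert (\ref{tap1}) into (\ref{model}) and find
\begin{equation}\label{gap}
\ln Z-\ln Z_{\TAP}=\ln\int\prod_iP_i(S_i)\,e^{\frac12\tilde S^TK\tilde S}dS
+\tfrac12\ln\det(1-DK).
\end{equation}
We switch on the \emph{renormalized} couplings linearly, so that the marginals
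$P_i$ stay fixed. For $0\le t\le1$ let
\[
K_t=tR(1+tDR)^{-1},\qquad J_t=V+K_t,\qquad\theta_t=a-K_tm ,
\]
so that $K_1=K$. With $A=D^{1/2}RD^{1/2}$ we have
\[
K_t-tK=t(1-t)\,RD^{1/2}(1+tA)^{-1}(1+A)^{-1}D^{1/2}R\succeq0 .
\]
Hence $J_t\succeq(1-t)V+tJ\succ0$, and also $\|J_t\|\le10b$. After reducing $b_0$,
we may apply (\ref{main1}) to the model $(J_t,\theta_t)$. This model has the same
$V$, $m$ and $P_i$. Its renormalized couplings are $tR$, and $\NN(tR)\le\eps$.

The right side of (\ref{gap}), with $K_t$ in place of $K$, vanishes at $t=0$. Its
derivative is
\[
\tfrac12\Tr\dot K_t\big[\Cov_t(S)-\chi_t\big]
+\tfrac12\langle\tilde S\rangle_t^T\dot K_t\langle\tilde S\rangle_t,
\qquad\dot K_t=R(1+tDR)^{-2}.
\]
By (\ref{main1}) this is at most $C\|R\|_2\eps+C\eps^2$ in absolute value. Since
$\eps\le\|R\|_2$, Eq.~(\ref{main2}) follows.

The order of (\ref{main2}) cannot be improved in general. Take $N/2$ independent
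pairs of Ising spins in a nonzero field, with coupling $j$ inside each pair.
Expanding (\ref{gap}) gives $N\kappa_3^2j^3/12+O(Nj^4)$, where $\kappa_3\neq0$ is
the third cumulant of a free spin. The bound is of order $N|j|^3$.

As a check that $\eps$ is small where TAP theory is expected to work, consider
an $N\times N$ matrix $J=O^T\Lambda O$ obeying (\ref{weak}), with $O$ uniform on
$SO(N)$ and $N\ge3$. \emph{With probability at least $1-e^{-N}$,}
\begin{equation}\label{haar}
\sum_{i\ne j}R_{ij}^4\le Cb^4\ln^2N
\end{equation}
\emph{holds simultaneously for all diagonal matrices $0\preceq V\preceq2b$ and
$0\preceq D\preceq2$ in (\ref{Rchi}).}

We use that a function on $SO(N)$ with Lipschitz constant $L$ in $\|\cdot\|_2$
exceeds its mean by $x$ with probability at most $e^{-cNx^2/L^2}$ \cite{Meckes}. For
fixed $V$ and $D$, the map $O\mapsto R$ has Lipschitz constant $Cb$. Conjugation by
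sign matrices shows that $R_{ij}$ has mean zero for $i\ne j$, so its fourth moment
is at most $Cb^4/N^2$. The function $(\sum_{i\ne j}R_{ij}^4)^{1/4}$ thus has mean
and Lipschitz constant at most $Cb$. Take $x=Cb\sqrt{\ln N}$ and a union bound
over a grid of mesh $1/N$ for the entries of $V/b$ and $D$, which has at most
$(3N)^{2N}$ points. Rounding to the grid changes $R$ by at most $Cb/\sqrt N$ in
$\|\cdot\|_2$. This proves (\ref{haar}). For scalar variables it gives
$\eps=O(\ln N)$ for all fields, even those that depend on $J$.

We will give two applications to long trajectories. Both use a ring of spins
$s_k=\pm1$, $k\in\mathbb Z_M$, in arbitrary fields, in which a domain wall on bond
$k$ has weight $z_k\in[z,1]$. We write $z=\tanh\delta$ and assume $\delta\le1$ and
$\beta\equiv M\delta\ge6$. Let $w$ be the circulant matrix with eigenvalues
\[
w(\omega)=(1+|\omega|)^{-3/4},\qquad
\omega\in(2\pi/\beta)\mathbb Z,\quad-\pi/\delta<\omega\le\pi/\delta .
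\]
\emph{There is an absolute constant $c_1>0$ such that
$S=c_1\sqrt\delta\,w^{-1/2}s$ satisfies (\ref{H}).} The weight $w$ will make the
frequency sums converge as $\delta\to0$. Since a field $\phi$ only changes the
fields on the ring, it is enough to bound the two variances for the ring
itself. In the proof we put $c_1=1$ and show (\ref{H}) up to a factor $C$.

Let $L=\lceil2/z\rceil$, so that $L\delta<4$ and $L+2\le M$. Given the spins outside
an arc of $L$ sites, the spins inside form a Markov chain. The odds for $s_k=1$
change by at most a factor $z^{-2}$ with the value of the preceding spin. The
chain can therefore be generated by independent instructions. Site $k$ copies
its predecessor with a probability at most $(1-z)/(1+z)$, and otherwise it is
set to $+1$ or to $-1$.

Consider the dynamics which resamples each of the $M$ arcs at rate one. A single
disagreement between two configurations is removed by $L$ arcs. Each of the two
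adjacent arcs creates on average at most $1/(2z)$ new ones. By path coupling,
the expected Hamming distance contracts at rate $L-1/z\ge L/2$, and such a rate is
a lower bound on the spectral gap \cite{LP}. This means that
\[
\Var F\le\frac2L\sum_{\rm arcs}\big\langle\Var(F\,|\,\text{spins outside the arc})\big\rangle .
\]

Inside an arc we use the Efron--Stein inequality \cite{ES}. It bounds the variance
by half the sum of the mean squared changes of $F$ when one instruction is
resampled. We regard the first site of the arc as always being set. The
sites that are set cut the arc into intervals $I$ on which $s$ is constant. A
change of $F$ requires the old or the new instruction to differ from ``copy''. By
symmetry we may assume that the old one does, at the cost of a factor two.
Resampling it then either flips one interval $I$ or does nothing. Hence
\begin{equation}\label{flip}
\Var F\le\frac2L\Big\langle\sum_I\big(F(s)-F(s^I)\big)^2\Big\rangle ,
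\end{equation}
where $s^I$ is $s$ flipped on $I$. The sum runs over the intervals of all arcs,
drawn independently for different arcs given $s$. Each interval has at most $L$
sites, and each site lies in $L$ intervals.

Let $e_I=\sqrt\delta\,1_I$ and $x=\sum_I\alpha_Ie_I$. Then $|x|^2\le4L\sum\alpha_I^2$.
A shift by $\ell/\delta$ sites changes $e_I$ by a vector of squared length at most
$2\ell$. At most $2L$ intervals contribute to the change of $x$ at any site, so this
change has squared length at most $4L\ell\sum\alpha_I^2$. Moreover
\[
w(\omega)^{-1}\le C\Big(1+\sum_{\ell=2^n\delta\le\pi}\ell^{-3/4}|e^{i\omega\ell}-1|^2\Big),
\]
because for $|\omega|\ge1$ one of these $\ell$, with $n\ge0$, has
$\pi/2\le|\omega|\ell\le\pi$. As $\sum_\ell\ell^{1/4}\le C$, we get
$x^Tw^{-1}x\le CL\sum\alpha_I^2$. For the vectors $v_I=w^{-1/2}e_I$ this says that
$\sum_Iv_Iv_I^T\preceq CL$. The same computation for one interval gives
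$|v_I|\le C$.

A flip changes $S$ by $\pm2v_I$, so (\ref{flip}) gives $\Var(v\cdot S)\le C|v|^2$. Let
$\bar S=S-\langle S\rangle$ and let $A$ be symmetric. A flip changes
$\bar S^TA\bar S$ by $\pm4v_I^TA\bar S+4v_I^TAv_I$. Its variance is thus at most
\[
C\langle|A\bar S|^2\rangle+\frac CL\Big\langle\sum_I|Av_I|^2\Big\rangle\le C\|A\|_2^2 .
\]
A suitable choice of $c_1$ now gives (\ref{H}).

The first application is the factorial hidden Markov model. Here $N$ binary
chains of length $M\ge6/\delta$, with domain wall weights in $[\tanh\delta,1]$, are
observed through $As(k)$ plus Gaussian noise of unit variance. An open chain is a
ring with one weight $z_k=1$. The posterior has the form (\ref{model}), with
couplings $-A^TA$ at equal times. Adding a multiple of the identity to these
couplings changes only the normalization. Thus (\ref{main1}) and (\ref{main2}) hold
whenever $\|A\|^2\le c\delta$, for any data and any length $M\ge6/\delta$. They
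bound the errors of the posterior marginals, the posterior correlations and
the log likelihood. The averages for a single chain must still be computed.
They are integrals over the strongly log-concave density $p_i$, whose
logarithmic gradient is given by the forward--backward recursion.

The second application is the transverse field Ising model
\begin{equation}\label{tfim}
H=-\tfrac12\sum_{ij}J_{ij}\sigma^z_i\sigma^z_j-\sum_i(\Gamma_i\sigma^x_i+h_i\sigma^z_i),
\qquad\Gamma_i\ge\Gamma .
\end{equation}
Now $J$ is any symmetric $N\times N$ matrix and the $h_i$ are arbitrary. In units
with $\Gamma=1$, the Trotter approximation with $M$ slices \cite{Suzuki} turns each
spin into a ring with $\delta=\beta/M$ and $z_k=\tanh\delta\Gamma_i$. We add $2\|J\|$
to the diagonal of $J$. This changes $H$ by a constant, shifts $V$ by the same
amount as $J$, and leaves $K$ unchanged. In the variables $S$ the coupling matrix
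is then $c_1^{-2}(J+2\|J\|)\otimes w$. Condition (\ref{weak}) holds with
$b=3\|J\|/c_1^2$ as soon as $0<\|J\|\le c\Gamma$, whatever the temperature.

If $V$ is invariant under time translations, then so are $m$ and $D$, by
uniqueness. In the original variables we get $N\times N$ matrices for each
frequency,
\[
K(\omega)=J-V(\omega),\qquad R(\omega)=K(\omega)\big[1-D(\omega)K(\omega)\big]^{-1},
\]
with diagonal $V(\omega)$ and $D(\omega)$. Here $D_i(\omega)\le2/c_1^2$ is the
susceptibility of a single quantum spin with the retarded self-interaction
$V_i(\omega)$. The iteration (\ref{iter}) preserves the translation invariant
matrices whose shifted eigenvalues lie in $(0,6\|J\|]$. The solution is therefore
of this kind, and $\|R(\omega)\|\le C\|J\|$. In the variables $S$, the matrix $R$ has
Fourier components $c_1^{-2}w(\omega)R(\omega)$. Since $\sum_\omega w(\omega)^2\le C\beta$,
\[
\|R\|_2^2\le C\beta N\|J\|^2,\qquad\eps^2\le C\beta\eta^2,\qquad
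\eta^2\equiv\max_\omega\sum_{i\ne j}R_{ij}(\omega)^4 .
\]

This gives our third main result. \emph{Let $\|J\|\le c\Gamma$, $\beta\ge6/\Gamma$ and
$M\ge\beta\Gamma$. The free energy $\mathcal F=-\beta^{-1}\ln Z$, the magnetizations, and
the connected correlations at any imaginary time separation $t$ satisfy}
\begin{gather}
|\mathcal F-\mathcal F_{\TAP}|\le C\sqrt N\,\|J\|\,\eta/\Gamma^2,\label{q1}\\
\sum_i\big(\langle\sigma^z_i\rangle-m_i\big)^2
+\sum_{ij}\big(\langle\sigma^z_i(t);\sigma^z_j(0)\rangle-\chi_{ij}(t)\big)^2
\le C\eta^2/\Gamma^4 .\label{q2}
\end{gather}
Equation (\ref{q1}) is (\ref{main2}) divided by $\beta$. The bound on the
magnetizations is the zero frequency part of (\ref{main1}). For the correlations,
(\ref{main1}) bounds their errors $E(\omega)$ by
$\sum_\omega w^{-2}\|E(\omega)\|_2^2\le C\beta\eta^2$, and
\[
\Big\|\frac1\beta\sum_\omega e^{i\omega t}E(\omega)\Big\|_2^2
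\le\frac1\beta\sum_\omega w^2\cdot\frac1\beta\sum_\omega w^{-2}\|E(\omega)\|_2^2\le C\eta^2 .
\]
The constants depend neither on $M$ nor on $\beta$. With upper limits on both
sides, the bounds therefore hold in the quantum limit $M\to\infty$, and then as
$\beta\to\infty$, where $\mathcal F$ becomes the ground state energy.

For orthogonally invariant $J$ we can apply (\ref{haar}), after rescaling by
$c_1^2$, at all frequencies at once. With probability at least $1-e^{-N}$ we get
$\eta\le C\|J\|^2\ln N$ for all fields and temperatures in the stated range. The
ground state energy per spin is then correct to $O(N^{-1/2}\ln N)$. The squared
errors in (\ref{q2}), summed over all spins and all pairs, are $O(\ln^2N)$.

For $\Gamma_i=\Gamma$ and $h_i=0$ we have $m=0$, and the theory can be reduced to one
spin. Averaging (\ref{iter}) over $i$ gives a contraction on the site independent
$V$. Its fixed point satisfies $\Tr R(\omega)=0$, that is,
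\begin{equation}\label{Rtr}
V(\omega)=\mathcal R\big(D(\omega)\big),
\end{equation}
where $\mathcal R$ is the R-transform of the spectrum of $J$. This is the frequency
dependent form of the Onsager term of Refs.~\cite{PP,OW}. Since (\ref{main2}) holds
for every admissible $V$, Eq.~(\ref{q1}) remains true with
$\eta=\max_\omega\NN(R(\omega))$.

Now $R(\omega)$ is a power series in $J$ which converges geometrically, uniformly
in $\omega$, $\beta$ and $M$. Hence $\eta^2=o(N)$ for any sequence of matrices with
$\|J\|\le c\Gamma$ such that
\[
\NN\big(J^n-N^{-1}\Tr J^n\big)^2=o(N)\quad\text{for each }n .
\]
For all such matrices, random or not, the single spin problem (\ref{Rtr}) gives the
asymptotically exact ground state energy per spin.

An explicit example is $J=gO$, where $O$ is a Paley conference matrix, normalized
to be orthogonal. It is symmetric, has zero diagonal, and its other entries
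are $\pm(N-1)^{-1/2}$. Then $R(\omega)$ is a multiple of $O$, so $\eta\le Cg^2$, and
(\ref{Rtr}) becomes
\[
V(\omega)=D(\omega)\big[g^2-V(\omega)^2\big].
\]
The resulting $\mathcal F_{\TAP}/N$ does not depend on $N$. For $|g|\le c\Gamma$ it
differs from the exact value by at most $C|g|^3\Gamma^{-2}N^{-1/2}$. The exact value
converges as $M\to\infty$ and then $\beta\to\infty$, and $N$ can be arbitrarily
large, so the TAP value converges as well.

It remains open how far the threshold $b_0$ can be raised. Our proof uses its
smallness to close the estimates (\ref{iter}) and (\ref{boot}), and it does not
reach the quantum critical point or the glassy phase. It also needs positive
measures $\rho_i$. The complex measures used for belief networks in
Ref.~\cite{OW}, and quantum couplings with a sign problem, will require a
replacement for the Poincar\'e inequality.

\end{document}
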